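# The Tukey spectrum and pcf: a ZFC theorem and its exact limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a set $A$ of regular cardinals, $\operatorname{spec}(A)$ is the set of regular cardinals Tukey below $\prod A$. We prove in ZFC that $\operatorname{spec}(A)=\operatorname{pcf}(A)$ for every progressive $A$. Hence pcf is a complete invariant of the Tukey type of a progressive product, and the equality holds for every $A$ bounded below the first fixed point $\mu$ of the aleph function. This is optimal: consistently, some $A\subseteq\mu$ has $\max\operatorname{pcf}(A)=\mu^+$ and $\mu^{++}\in\operatorname{spec}(A)$. At an inaccessible cardinal the gap can be arbitrarily large. The existence of any counterexample is equiconsistent with an inaccessible cardinal. These results answer five questions of Gilton, including his main one.

## 1. Introduction

Let $A$ be a set of infinite regular cardinals, and order $\prod A$ pointwise. Two sets of cardinals describe its cofinal structure:

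$$\operatorname{pcf}(A)=\{\operatorname{cf}(\textstyle\prod A/D): D\text{ an ultrafilter on }A\},\qquad \operatorname{spec}(A)=\{\lambda\text{ regular}:\lambda\le_T\textstyle\prod A\}.$$

Always $\operatorname{pcf}(A)\subseteq\operatorname{spec}(A)$. Gilton [G] asked whether ZFC proves equality, and whether it does so at least for *progressive* $A$, meaning $|A|<\min A$.

### Previous results

Gartside and Mamatelashvili [GM] stated the equality for progressive sets. Gilton found a gap in their proof and showed that it gives
$$\operatorname{spec}(A)\subseteq\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$$
for progressive $A$ [G, Theorem 3.2]. Equality follows if $\operatorname{pcf}(A)$ has no weakly inaccessible accumulation point. Whether such a point can exist is a long-standing problem of Shelah [S3].

For arbitrary $A$, Gilton proved equality assuming that there are no weakly inaccessible cardinals and that $2^\mu=\mu^+$ for all singular $\mu$ [G, Theorem 3.5]. He also discussed a suggestion of Cummings to separate the two sets using the successor cardinals below a large cardinal.

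Tukey spectra have since been studied by Benhamou [B] and by Benhamou and Jakob [BJ]. Tsukuura [T] showed that certain other pcf theorems can fail for non-progressive sets. To our knowledge, both forms of Gilton's question have remained open.

### New results

**Theorem A (ZFC).** *If $A$ is a finite union of progressive sets, then $\operatorname{spec}(A)=\operatorname{pcf}(A)$. In particular, this holds for every $A$ bounded below the first fixed point of the aleph function.*

The proof bypasses Shelah's problem. It follows that, for progressive $A$ and $B$,
$$\textstyle\prod A\equiv_T\prod B\iff\operatorname{pcf}(A)=\operatorname{pcf}(B).$$

The equality can fail at the first place that Theorem A leaves open.

**Theorem B.** *If a supercompact cardinal is consistent, then so is the following. There are no weakly inaccessible cardinals. The first fixed point $\mu$ of the aleph function is a strong limit, and $2^\mu=\mu^{++}$. Some $A\subseteq\mu$, containing all but countably many regular cardinals below $\mu$, satisfies*
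$$\max\operatorname{pcf}(A)=\mu^+\qquad\text{and}\qquad\mu^{++}\in\operatorname{spec}(A).$$

So Shelah's formula $\operatorname{cf}(\prod A)=\max\operatorname{pcf}(A)$ can also fail at the first fixed point.

**Theorem C.** *Let $\kappa$ be inaccessible, let $A$ be the set of infinite successor cardinals below $\kappa$, and let $\Lambda>\kappa$ be a cardinal. In a cofinality-preserving forcing extension with the same $V_\kappa$, we have $\max\operatorname{pcf}(A)=\kappa^+$, while $\operatorname{spec}(A)$ contains every regular cardinal in $(\kappa,\Lambda]$.*

**Theorem D.**

1. *If $\operatorname{spec}(A)\ne\operatorname{pcf}(A)$ for some $A$, then $L$ has an inaccessible cardinal. Hence the existence of such an $A$ is equiconsistent with an inaccessible cardinal.*
2. *If $V=L$ and $A$ consists of successor cardinals, then $\operatorname{spec}(A)\setminus\operatorname{pcf}(A)$ is exactly the set of inaccessible accumulation points of $A$ that are not weakly compact.*

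We use the numbering of the arXiv version of [G]. Theorem A answers Question 6.2 positively. Relative to an inaccessible cardinal, Theorem C answers Questions 6.1, 6.3, 6.4 and 6.5 negatively (see the end of §5). We do not settle Questions 6.6 and 6.7.

## 2. Preliminaries

For a directed set $P$, let $\operatorname{spec}(P)$ be the set of regular $\lambda\le_TP$. A regular $\lambda$ belongs to it exactly when there is a *witness*: a sequence $\langle p_\alpha:\alpha<\lambda\rangle$ in $P$ such that $|\{\alpha:p_\alpha\le p\}|<\lambda$ for every $p\in P$. We use the following elementary facts; see [G, §2].

- **(S1)** If $Q\le_TP$, then $\operatorname{spec}(Q)\subseteq\operatorname{spec}(P)$. This applies when there is a monotone map $P\to Q$ with cofinal range.
- **(S2)** Every $\lambda\in\operatorname{spec}(A)$ satisfies $\min A\le\lambda\le\operatorname{cf}(\prod A)$.
- **(S3)** Both spec and pcf commute with finite unions and fix finite sets.

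"Inaccessible" means strongly inaccessible. A *model* is an elementary submodel of $(H(\chi),\in,\lhd)$, where $\chi$ is a sufficiently large regular cardinal and $\lhd$ is a well-order. For a model $M$, put $\operatorname{ch}_M(\lambda)=\sup(M\cap\lambda)$. We write $\le^*$ for domination on a final segment. In forcing, stronger conditions are smaller.

## 3. Proof of Theorem A

We use two theorems of Shelah. Put $J_{<\lambda}=\{Y\subseteq A:\operatorname{pcf}(Y)\subseteq\lambda\}$.

**The pcf theorem** ([S1]; see [AM]). *If $A$ is progressive, there are sets $B_\lambda\subseteq A$, for $\lambda\in\operatorname{pcf}(A)$, with the following properties.*

- *$\prod B_\lambda$ has an increasing cofinal sequence of length $\lambda$ modulo $J_{<\lambda}$.*
- *For nonempty $Y\subseteq A$, the cardinal $\lambda=\max\operatorname{pcf}(Y)$ exists, and $Y\setminus B_\lambda\in J_{<\lambda}$.*
- *An ultrafilter $D$ has $\operatorname{cf}(\prod A/D)=\lambda$ if and only if $B_\lambda\in D$ and $D\cap J_{<\lambda}=\emptyset$.*

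**Approachability** ([S2, §1]). *Let $\theta,\kappa$ be regular with $\theta^{+}<\kappa$. There are a sequence $\vec x=\langle x_\beta:\beta<\kappa\rangle$ and a stationary $S\subseteq\kappa$ such that each $\delta\in S$ has an increasing cofinal map $e:\theta\to\delta$ with $e{\restriction} i\in\{x_\beta:\beta<\delta\}$ for all $i<\theta$.*

By (S3), we may assume that $A$ is infinite and progressive. Put $\theta=|A|^+$. After removing finitely many points, we may assume that $\theta^{++}<\min A$.

For $\lambda\in\operatorname{pcf}(A)$, fix functions $f^\lambda_\xi\in\prod A$, for $\xi<\lambda$, whose restrictions to $B_\lambda$ are increasing and cofinal modulo $J_{<\lambda}$. For $\gamma<\lambda$ of cofinality $\theta$, fix a club $C_\gamma\subseteq\gamma$ of order type $\theta$ and put
$$g^\lambda_\gamma=\sup\{f^\lambda_\xi:\xi\in C_\gamma\}\in\textstyle\prod A.$$

The next lemma is a form of Shelah's analysis of characteristic functions; compare [AM, §5].

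**Lemma 3.1.** *Let $\langle N_i:i<\theta\rangle$ be a continuous increasing chain of models of size $\theta$, with $N_i\in N_{i+1}$ and $A\cup\{A,\vec B,\vec f\}\subseteq N_0$. Let $N$ be its union. There is a finite $u\subseteq N\cap\operatorname{pcf}(A)$ such that every $h\in N\cap\prod A$ satisfies*
$$h\le\max\{g^\lambda_{\operatorname{ch}_N(\lambda)}:\lambda\in u\}.$$

*Proof.* Let $Y\in N$ be a nonempty subset of $A$. Put $\lambda=\max\operatorname{pcf}(Y)\in N$ and $\gamma=\operatorname{ch}_N(\lambda)$. We find $Y'\in N\cap J_{<\lambda}$ such that $\operatorname{ch}_N\le g^\lambda_\gamma$ on $Y\setminus Y'$.

A tail of $\langle\operatorname{ch}_{N_i}(\lambda):i<\theta\rangle$ is strictly increasing, continuous, and contained in $N$. So $\operatorname{cf}\gamma=\theta$, and $N\cap C_\gamma$ is cofinal in $\gamma$.

Let $Z=\{a\in Y:g^\lambda_\gamma(a)<\operatorname{ch}_N(a)\}$. Since $|A|<\theta$, there is $i<\theta$ with $g^\lambda_\gamma<\operatorname{ch}_{N_i}$ on $Z$. The function $\operatorname{ch}_{N_i}{\restriction}A$ belongs to $N\cap\prod A$. By elementarity, for all sufficiently large $\xi\in N\cap\lambda$, the set
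$$Y'=\{a\in Y:f^\lambda_\xi(a)\le\operatorname{ch}_{N_i}(a)\}$$
belongs to $N\cap J_{<\lambda}$. Choose such a $\xi$ in $C_\gamma$. Then $f^\lambda_\xi\le g^\lambda_\gamma$, so $Z\subseteq Y'$, as required.

Start with $Y=A$ and repeat this step. The values of $\max\operatorname{pcf}$ strictly decrease, so we reach the empty set after finitely many steps. Let $u$ consist of the cardinals $\lambda$ used. Since $h\le\operatorname{ch}_N{\restriction}A$ for all $h\in N\cap\prod A$, the lemma follows. ∎

Now let $\kappa\notin\operatorname{pcf}(A)$ be regular, and let $\vec h=\langle h_\alpha:\alpha<\kappa\rangle$ be a sequence in $\prod A$. We show that $\vec h$ is not a witness. By (S2), we may assume $\kappa>\min A$.

We will build many models to which Lemma 3.1 applies, all with the same suprema at the relevant cardinals above $\kappa$. Fodor's lemma will then fix the suprema below $\kappa$.

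Fix $\vec x$ and $S$ from the approachability theorem, and put $w=(A,\vec B,\vec f,\vec h,\vec x)$. Choose an increasing chain $\vec M=\langle M_i:i<\theta\rangle$ of models of size $\kappa$ such that
$$\kappa\cup\{w\}\subseteq M_0\qquad\text{and}\qquad\langle M_l:l<i\rangle\in M_i.$$
Let $M$ be its union. For $\delta<\kappa$, let $E_\delta$ be the Skolem hull of $\delta\cup\{w,\vec M\}$. These hulls form a continuous chain of models of size less than $\kappa$. Hence
$$S'=\{\delta\in S:\delta>\theta\text{ and }E_\delta\cap\kappa=\delta\}$$
is stationary.

Fix $\delta\in S'$ and a map $e:\theta\to\delta$ given by approachability. Define a continuous chain by
$$N_0=\operatorname{Sk}^{M_0}(\theta\cup\{w\}),\qquad N_{i+1}=\operatorname{Sk}^{M_{i+1}}(N_i\cup\{N_i,M_i,e(i)\}).$$
Inductively, $N_i$ is definable from $w$, $\langle M_l:l\le i\rangle$ and $e{\restriction}i$. The last of these is $x_\beta$ for some $\beta<\delta$. So $N_i\in M_{i+1}$, which justifies the recursion, and also $N_i\in E_\delta$.

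Put $N^\delta=\bigcup_{i<\theta}N_i$. Since $|N_i|=\theta\subseteq E_\delta$, we have $N^\delta\subseteq M\cap E_\delta$. It follows that $\sup(N^\delta\cap\kappa)=\delta$.

Let $u_\delta$ and $g_\delta$ be the finite set and the bound that Lemma 3.1 gives for $N^\delta$. Since $\kappa\notin\operatorname{pcf}(A)$, each $\lambda\in u_\delta$ falls under one of two cases.

- If $\lambda<\kappa$, then $\operatorname{ch}_{N^\delta}(\lambda)<\lambda<\delta$.
- If $\lambda>\kappa$, then $\operatorname{ch}_{N^\delta}(\lambda)=\operatorname{ch}_M(\lambda)$. Indeed, $N^\delta\subseteq M$. Conversely, $\operatorname{ch}_{M_i}(\lambda)\in N^\delta\cap\lambda$ for every $i$, because $M_i\in N^\delta$ and $|M_i|<\lambda$.

Thus $g_\delta$ is determined, in a way independent of $\delta$, by the finite object
$$t_\delta=\bigl(u_\delta,\ \operatorname{ch}_{N^\delta}{\restriction}(u_\delta\cap\kappa)\bigr)\in E_\delta.$$
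By continuity, $t_\delta\in E_\beta$ for some $\beta<\delta$. By Fodor's lemma and $|E_\beta|<\kappa$, the object $t_\delta$ is constant on a stationary set $T\subseteq S'$. So $g_\delta$ has a constant value $g$ on $T$.

This $g$ bounds $h_\alpha$ for every $\alpha\in\bigcup_{\delta\in T}(N^\delta\cap\kappa)$, an unbounded subset of $\kappa$. Hence $\vec h$ is not a witness, and $\operatorname{spec}(A)=\operatorname{pcf}(A)$.

For the last assertion of Theorem A, let $A$ be infinite and bounded below the first fixed point, and put $\tau=|A|$. Then $A\setminus\tau^+$ is progressive or empty. Also $|A\cap\tau^+|<\tau$, because $\tau$ is not a fixed point. By induction on $|A|$, the set $A$ is a finite union of progressive sets. ∎

**Corollary 3.2.** *Let $A$ and $B$ be progressive.*

1. *For every proper ideal $I$ on $A$,*
$$\operatorname{spec}(\textstyle\prod A/I)=\{\operatorname{cf}(\prod A/D):D\text{ an ultrafilter disjoint from }I\}.$$
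2. *If $|B|<\min A$, then $\prod B\le_T\prod A$ if and only if $B\subseteq\operatorname{pcf}(A)$.*
3. *$\prod A\equiv_T\prod B$ if and only if $\operatorname{pcf}(A)=\operatorname{pcf}(B)$.*

*Proof.* (1) The inclusion $\supseteq$ follows from (S1). Suppose $\kappa$ belongs only to the left side. By Theorem A, $\kappa\in\operatorname{pcf}(A)$. No ultrafilter containing $B_\kappa$ avoids both $I$ and $J_{<\kappa}$, so $B_\kappa\setminus Y\in J_{<\kappa}$ for some $Y\in I$. Then $\kappa\notin\operatorname{pcf}(A\setminus Y)=\operatorname{spec}(A\setminus Y)$. This contradicts $\prod A/I\le_T\prod(A\setminus Y)$.

(2) If $\prod B\le_T\prod A$, then $B\subseteq\operatorname{spec}(A)=\operatorname{pcf}(A)$. Conversely, for each $b\in B$ an ultraproduct of cofinality $b$ gives a monotone cofinal map $\varphi_b:\prod A\to b$. The map $f\mapsto\langle\varphi_b(f):b\in B\rangle$ is monotone. It is cofinal because any $|B|$ members of $\prod A$ have a common bound.

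(3) One direction follows from Theorem A and (S1). For the other, $\operatorname{pcf}(A)=\operatorname{pcf}(B)$ implies $\min A=\min B$, so (2) applies both ways. ∎

## 4. Proof of Theorem B

We first build a model $X$ whose trace on a progressive product has the desired behaviour. We then realize the relevant part of $X$ as a normal ultrapower. Finally, Prikry forcing turns that trace into a cofinal subset of an actual product.

### 4.1. The ground model

Start with GCH and a supercompact cardinal $\kappa$. Cutting off the universe if necessary, assume that there is no inaccessible above $\kappa$. Let $V$ be the extension by Laver's preparation [L]. In $V$, GCH holds from $\kappa$ on, and $\kappa$ remains supercompact after any $\kappa$-directed closed forcing.

Let $\mathbb Q$ consist of the partial functions from $\kappa^{++}\times\kappa$ to $V_\kappa$ of size less than $\kappa$. Let $G$ be a generic function, and work in $W=V[G]$. Here $\kappa$ is supercompact, $2^\kappa=\kappa^{++}$, and GCH holds above $\kappa$.

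For an infinite cardinal $\nu$, let $\sigma_\nu$ be the $\nu^{++}$-th cardinal after $\nu$, and put
$$\rho_\nu=\sigma_\nu^+,\qquad A_\nu=\{a\text{ regular}:\nu^{++}<a<\sigma_\nu\}.$$
So $A_\nu$ has order type $\nu^{++}$. Write $\sigma=\sigma_\kappa$ and $\rho=\rho_\kappa$. The set $H(\sigma)$ has size $\sigma$ and is closed under $\kappa$-sequences. Also $|H(b)|=b$ for $b\in A_\kappa$.

Fix a supercompactness ultrapower $j:W\to N$ with critical point $\kappa$, with $j(\kappa)>\rho$, and with ${}^\rho N\subseteq N$. The Levy collapse $\mathbb C=\operatorname{Col}(\rho,{<}j(\kappa))$ is the same in $N$ and $W$, and it is ${<}\rho$-closed.

For each $y\subseteq V_\kappa$ in $W$, use the $\kappa^+$-chain condition to choose $u_y\in V$, a subset of $\kappa^{++}$ of size at most $\kappa$, and a name $\dot y\in V$ for $y$ that uses only coordinates in $u_y\times\kappa$. There are $\kappa^{++}$ such sets $y$.

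### 4.2. The model $X$

Choose increasing chains $\langle Y_i:i<\kappa^+\rangle$ and $\langle Z_i:i<\kappa^+\rangle$ of models, with unions $Y$ and $Z$, such that:

- each model has size $\kappa^{++}$, includes $\kappa^{++}+1$, and is closed under $\kappa$-sequences;
- $Y_i\in Y_{i+1}$ and $Z_i\in Z_{i+1}$;
- $Y_0$ contains $j(G)$, all the $j(\dot y)$ and $j(u_y)$, and $j(\xi)$ for all $\xi<\kappa^{++}$;
- $Y\in Z_0$.

Then $A_\kappa\subseteq Y_0$ and $Y\subseteq Z_0$. Define
$$X=\{F(z):F\in Y\text{ is a function on }H(\sigma),\ z\in Z\cap H(\sigma)\},\qquad P=X\cap\textstyle\prod A_\kappa.$$
The model $X$ is a non-tight structure in the sense studied in [CFM], where related hull constructions appear.

**Lemma 4.1.**

1. *$X$ is a model of size $\kappa^{++}$, closed under $\kappa$-sequences. Moreover, $Y\subseteq X$ and $X\cap H(\sigma)=Z\cap H(\sigma)$.*
2. *$P$ contains a $\le$-increasing sequence of length $\kappa^{++}$ with no upper bound in $P$.*
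3. *Let $E$ be an ultrafilter on the Boolean algebra $X\cap\mathcal P(A_\kappa)$, possibly lying in a forcing extension. Then $P/E$ has a strictly increasing cofinal sequence of length $(\kappa^+)^W$.*
4. *Some descending sequence $\langle k_i:i<\kappa^+\rangle$ in $X\cap\mathbb C$ meets every dense open subset of $\mathbb C$ that belongs to $X$.*

*Proof.* (1) Constant functions and the identity show that $Y\cup(Z\cap H(\sigma))\subseteq X$, and clearly $X\subseteq Z$. The sets $Y$ and $Z\cap H(\sigma)$ are closed under $\kappa$-sequences. So any sequence $\langle F_\xi(z_\xi):\xi<\kappa\rangle$ of members of $X$ has the form $F(\langle z_\xi:\xi<\kappa\rangle)$ with $F\in Y$, and it belongs to $X$. The same applies to finite sequences. Composing members of $Y$ with Skolem functions now shows that $X$ is elementary.

(2) We first show:

$(*)$ For every $f\in P$ there is $g\in Y\cap\prod A_\kappa$ with $f\le^*g$.

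Write $f=F(z)$, and choose $b\in A_\kappa$ with $z\in H(b)$. For $a>b$, put
$$g(a)=\sup\{F(z')(a):z'\in H(b),\ F(z')\in\textstyle\prod A_\kappa\}.$$
Put $g(a)=0$ for $a\le b$. Since $|H(b)|=b$ and $F,b\in Y$, this $g$ proves $(*)$.

Let $v=\operatorname{ch}_Y{\restriction}A_\kappa$, which belongs to $Z\cap\prod A_\kappa$. For $b\in A_\kappa$ we have $v{\restriction}b\in Z\cap H(\sigma)\subseteq X$. So its extension $v_b$ by zeros belongs to $P$. The sequence $\langle v_b:b\in A_\kappa\rangle$ is increasing, and any upper bound for it lies above $v$. But every $g\in Y\cap\prod A_\kappa$ is everywhere strictly below $v$. By $(*)$, no member of $P$ lies above $v$.

(3) Suppose $E$ contains a bounded set $B$. By (1), $X\cap\prod B=Z\cap\prod B$. The functions $\operatorname{ch}_{Z_i}{\restriction}B$ are strictly increasing and cofinal in this set, so their extensions by zeros work. Otherwise $E$ contains every final segment of $A_\kappa$. Then the functions $\operatorname{ch}_{Y_i}{\restriction}A_\kappa$ work, by $(*)$.

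(4) Recursively choose $k_i\in Y\cap\mathbb C$ below the earlier conditions and in every dense open set belonging to $Y_i$. This is possible by elementarity and the closure of $\mathbb C$, since $Y$ contains $Y_i$ and the sequence of earlier conditions. If $F(z)\in X$ is dense open, it includes
$$\bigcap\{F(z'):z'\in H(\sigma),\ F(z')\text{ is dense open in }\mathbb C\}.$$
This intersection belongs to $Y$, and it is dense open because $\sigma<\rho$. So it contains some $k_i$. ∎

### 4.3. The measure

We use Woodin's technique of altering a generic function; see [C].

**Lemma 4.2.** *In $W$ there is an elementary embedding $j':W\to N$ that agrees with $j$ on $V$ and has the following properties.*

1. *$j'(y)\in X$ for every $y\subseteq V_\kappa$.*
2. *Every member of $X\cap j(V_\kappa)$ equals $j'(f)(\kappa)$ for some $f:\kappa\to V_\kappa$.*

*Proof.* Write $N=\bar N[j(G)]$, where $j{\restriction}V:V\to\bar N$ is elementary and $j(G)$ is $j(\mathbb Q)$-generic over $\bar N$. Enumerate $X\cap j(V_\kappa)$ as $\{x_\xi:\xi<\kappa^{++}\}$, and define
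$$q(j(\xi),\kappa)=x_\xi\qquad(\xi<\kappa^{++}).$$
Then $q\in N$ by closure. Since $j(\mathbb Q)$ is ${<}j(\kappa)$-closed in $\bar N$, we get $q\in\bar N$. So $q\in j(\mathbb Q)$.

Let $G'$ be $j(G)$ overwritten by $q$. It is the image of $j(G)$ under an automorphism of $j(\mathbb Q)$ in $\bar N$, so it is generic and $\bar N[G']=N$. For a condition $p\subseteq G$, the domain of $j(p)$ is contained in $j[\kappa^{++}]\times\kappa$, which is disjoint from the domain of $q$. So $j(p)\subseteq G'$. Hence $j{\restriction}V$ lifts to $j':W\to N$ with $j'(G)=G'$.

The function $f=G(\xi,\cdot)$ satisfies $j'(f)(\kappa)=x_\xi$. This proves (2).

For (1), $j'(y)$ is the value of $j(\dot y)$ under $G'{\restriction}(j(u_y)\times j(\kappa))$. Since $j(u_y)\cap j[\kappa^{++}]=j[u_y]$, this restriction is definable from $j(G)$, $j(u_y)$ and $q{\restriction}(j[u_y]\times\{\kappa\})$. The last object is a subset of $X$ of size at most $\kappa$, so it belongs to $X$. Therefore $j'(y)\in X$. ∎

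Let $U=\{B\subseteq\kappa:\kappa\in j'(B)\}$, a normal measure, and write $[f]=j'(f)(\kappa)$.

### 4.4. Prikry forcing with collapses

We use the standard Prikry forcing with interleaved collapses and a guiding generic, which goes back to Magidor and Woodin; compare [HU, §2]. Our parameters are unusual, so we include the arguments.

A *constraint* is a function $C$ such that:

- $\operatorname{dom}C\in U$ consists of inaccessible cardinals;
- $C(\nu)\in\operatorname{Col}(\rho_\nu,{<}\kappa)$;
- $k_i\le[C]$ for some $i<\kappa^+$.

Write $C'\le C$ if $\operatorname{dom}C'\subseteq\operatorname{dom}C$ and $C'(\nu)\le C(\nu)$ on $\operatorname{dom}C'$. By Lemma 4.2(2), each $k_i$ is represented by a constraint. We need two properties.

**(Genericity)** *Given dense open sets $D_\nu\subseteq\operatorname{Col}(\rho_\nu,{<}\kappa)$ for $U$-almost all $\nu$, there is a constraint $C$ with $C(\nu)\in D_\nu$ on its domain.*

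Indeed, $[\nu\mapsto D_\nu]\in X$ by Lemma 4.2(1), so it contains some $k_i$.

**(Diagonalization)** *Given constraints $C_z$ for $z\in V_\kappa$, there is a constraint $C$ such that $\nu\in\operatorname{dom}C_z$ and $C(\nu)\le C_z(\nu)$ whenever $\nu\in\operatorname{dom}C$ and $z\in V_\nu$.*

Indeed, a single $k_i$ lies below all the $[C_z]$, and $U$ is normal. In particular, fewer than $\kappa$ constraints have a common lower bound.

A *stem* is a sequence $s=\langle\nu_0,c_0,\dots,\nu_n,c_n\rangle$. Here $\nu_0=\omega$, the points $\nu_1<\dots<\nu_n<\kappa$ are inaccessible, and $c_m\in\operatorname{Col}(\rho_{\nu_m},{<}\nu_{m+1})$, reading $\nu_{n+1}$ as $\kappa$.

A condition in $\mathbb R$ is a pair $(s,C)$ of a stem and a constraint. In this notation $C$ is always understood to be restricted to $\{\nu:s\in V_\nu\}$. An extension may strengthen the $c_m$, strengthen $C$, and append pairs $\langle\nu,c\rangle$ with $\nu\in\operatorname{dom}C$ and $c\le C(\nu)$. It is *direct* if it appends nothing.

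Conditions with the same stem are compatible, so $\mathbb R$ has the $\kappa^+$-chain condition.

**Lemma 4.3.** *Every condition $(s_0,C_0)$ has a direct extension deciding any given sentence $\varphi$.*

*Proof.* Call a stem *positive* if it forces $\varphi$ together with some constraint, and *negative* if it forces $\neg\varphi$ together with some constraint. For a stem $s\in V_\nu$, consider three alternatives for $c\in\operatorname{Col}(\rho_\nu,{<}\kappa)$:

- $s^\frown\langle\nu,c\rangle$ is positive;
- it is negative;
- no strengthening of $c$ makes it either.

The set of $c$ satisfying one of them is dense open. By genericity, choose $C_s$ so that a single alternative holds of $C_s(\nu)$ for all $\nu\in\operatorname{dom}C_s$. If $s$ is itself positive or negative, arrange also that $(s,C_s)$ decides $\varphi$. Diagonalize these constraints to obtain $C\le C_0$.

Take an extension of $(s_0,C)$ that decides $\varphi$, say positively, with a stem of minimal length. Suppose it is not direct, and write its stem as $s^\frown\langle\nu,c\rangle$. Since $c\le C_s(\nu)$, the alternative chosen for $s$ is the first. So each condition $(s^\frown\langle\nu',C(\nu')\rangle,C)$ forces $\varphi$. These conditions are predense below $(s,C)$. Hence $(s,C)$ forces $\varphi$, contradicting minimality. ∎

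Let $\vec\nu=\langle\nu_0,\dots,\nu_n\rangle$ and $\nu=\nu_n$. The conditions whose points begin with $\vec\nu$ form a product $\mathbb L_{\vec\nu}\times\mathbb R_\nu$. Here
$$\mathbb L_{\vec\nu}=\prod_{m<n}\operatorname{Col}(\rho_{\nu_m},{<}\nu_{m+1})$$
has size at most $\nu$, and $\mathbb R_\nu$ is defined like $\mathbb R$ with first point $\nu$ in place of $\omega$.

Lemma 4.3 holds for $\mathbb R_\nu$, whose direct extension order is ${<}\rho_\nu$-closed. So every $\mathbb R_\nu$-name for a subset of $\sigma_\nu$ can be decided completely by a direct extension.

Force with $\mathbb R$, and let $\langle\nu_n:n<\omega\rangle$ be the generic sequence. It is cofinal in $\kappa$ and is eventually contained in each member of $U$. By the factorization, each bounded subset of $\kappa$ lies in the extension by some $\mathbb L_{\vec\nu}$. Consequently $\kappa$ is a strong limit cardinal. The infinite cardinals below it are exactly the $W$-cardinals in the intervals $[\nu_n,\rho_{\nu_n}]$, and their cofinalities are unchanged.

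Every uncountable limit cardinal $\tau<\kappa$ lies in some interval $(\nu_n^{++},\sigma_{\nu_n}]$. It has at most $\nu_n^{++}$ cardinals below it, so it is not a fixed point. On the other hand, there are at least $\nu_n$ cardinals below $\kappa$ for each $n$. So $\kappa$ is the first fixed point.

By the chain condition and $|\mathbb R|=\kappa^{++}$, cardinals and regularity above $\kappa$ are preserved, and $2^\kappa=\kappa^{++}$. There are no weakly inaccessible cardinals.

### 4.5. The product

Put $A=\bigcup_{n<\omega}A_{\nu_n}$. Among the regular cardinals below $\kappa$, it omits only the $\nu_n$, $\nu_n^+$, $\nu_n^{++}$ and $\rho_{\nu_n}$.

For $x\in P$, use Lemma 4.2(2) to write $x=[f]$ with $f(\nu)\in\prod A_\nu$, and put
$$\tilde x=\bigcup_{n<\omega}f(\nu_n)\in\textstyle\prod A.$$
Define $\tilde B\subseteq A$ for $B\in X\cap\mathcal P(A_\kappa)$ in the same way. Modulo bounded sets, these do not depend on the representing functions.

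The map $B\mapsto\tilde B$ is a Boolean embedding into $\mathcal P(A)$ modulo bounded sets. It sends $\{a:x(a)\le y(a)\}$ to $\{a:\tilde x(a)\le\tilde y(a)\}$. In particular,
$$x\le y\iff\tilde x\le^*\tilde y.\tag{4.1}$$

**Lemma 4.4.** *For every $h\in\prod A$ there is $x\in P$ with $h\le^*\tilde x$.*

*Proof.* Work in $W$ with a name $\dot h$ and a condition $(s,C_0)$. Fix an inaccessible $\nu<\kappa$. There are at most $\nu$ sequences $\vec\nu$ ending in $\nu$, and each $\mathbb L_{\vec\nu}$ has size at most $\nu$.

After forcing with $\mathbb R_\nu$, each $a\in A_\nu$ is still regular. In that extension, let $b_\nu(a)$ be the supremum of all values forced for $\dot h(a)$ by conditions in these posets $\mathbb L_{\vec\nu}$. Then $b_\nu(a)<a$.

The resulting $\mathbb R_\nu$-name $\dot b_\nu$ names a subset of $\sigma_\nu\times\sigma_\nu$, so it can be decided by a direct extension. Hence
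$$D_\nu=\{c:(\langle\nu,c\rangle,C)\text{ decides }\dot b_\nu\text{ for some constraint }C\}$$
is dense open. By genericity there are a constraint $C_1$, constraints $C^\nu$, and functions $f(\nu)\in\prod A_\nu$ such that
$$(\langle\nu,C_1(\nu)\rangle,C^\nu)\Vdash\dot b_\nu=f(\nu)\qquad(\nu\in\operatorname{dom}C_1).$$
Diagonalize to get $C\le C_0,C_1$ with $C(\nu')\le C^\nu(\nu')$ for all $\nu<\nu'$ in $\operatorname{dom}C$.

If an extension of $(s,C)$ has a new point $\nu$, its $\mathbb R_\nu$-part extends the displayed condition. So $(s,C)$ forces $\dot h{\restriction}A_{\nu_n}\le f(\nu_n)$ for all large $n$. Finally, $x=[f]$ belongs to $P$ by Lemma 4.2(1). The lemma follows by density. ∎

By (4.1) and Lemma 4.4, the sequence in Lemma 4.1(2) gives a $\le^*$-increasing, $\le^*$-unbounded sequence of length $\kappa^{++}$ in $\prod A$. Such a sequence is a witness, so $\kappa^{++}\in\operatorname{spec}(A)$.

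Let $D$ be an ultrafilter on $A$. If $D$ contains a bounded set, then $\operatorname{cf}(\prod A/D)<\kappa$, since $\kappa$ is a strong limit. Otherwise $E=\{B:\tilde B\in D\}$ is an ultrafilter on $X\cap\mathcal P(A_\kappa)$, and $x\mapsto\tilde x$ embeds $P/E$ cofinally into $\prod A/D$. Lemma 4.1(3) then gives $\operatorname{cf}(\prod A/D)=\kappa^+$.

Thus $\max\operatorname{pcf}(A)=\kappa^+$, and Theorem B holds with $\mu=\kappa$. ∎

## 5. Proof of Theorem C

Put $a_\eta=\aleph_{\eta+1}$, so that $a_\eta>\eta$. Identify $\prod A$ with $\Pi=\prod_{\eta<\kappa}a_\eta$.

### 5.1. The forcing

For $Z\subseteq\kappa$, define a Hechler-type forcing $\mathbb H(Z)$. A condition is a pair $(s,F)$ such that, for some $\delta<\kappa$:

- the *stem* $s$ belongs to $\prod_{\eta<\delta}a_\eta$;
- the *promise* $F$ belongs to $\prod_{\delta\le\eta<\kappa}a_\eta$ and vanishes outside $Z$.

Put $(s',F')\le(s,F)$ if $s'\supseteq s$ and $s'\cup F'\ge s\cup F$ pointwise. The generic function strictly dominates each ground-model member of $\Pi$ at all sufficiently large $\eta\in Z$.

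Consider a descending sequence of limit length $\tau<\kappa$ whose stem lengths have supremum $\delta$. If $\tau=\omega$ or $\tau\le\delta$, then $a_\eta>\tau$ for all $\eta\ge\delta$. In that case the union of the stems and the supremum of the promises give a lower bound. So $\mathbb H(Z)$ is $\kappa$-strategically closed, by the strategy of always lengthening the stem.

Let $\mathbb P$ be the following iteration with supports of size less than $\kappa$. Write $h_\xi$ for the generic function at coordinate $\xi$.

The first $\Lambda$ iterands are $\mathbb H(\emptyset)$. They are followed by $\kappa^+$ rounds. Round $i$ begins at a coordinate $\xi_i$ with iterand $\mathbb H(\emptyset)$. Then, for each $l\le i$ and each nice $\mathbb P_{\xi_l}$-name $\dot f$ for a member of $\Pi$, the round has one coordinate with iterand $\mathbb H(Z_{l,\dot f})$, where
$$Z_{l,\dot f}=\{\eta<\kappa:h_{\xi_l}(\eta)\le\dot f(\eta)\}.$$
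We say that this coordinate is *attached to* $(\xi_l,\dot f)$.

Such iterations preserve $\kappa$-strategic closure (see [C]). So $\mathbb P$ adds no sequences of ordinals of length less than $\kappa$.

Call $p\in\mathbb P$ *flat of height $\delta$* if:

- $|\operatorname{dom}p|\le|\delta|$;
- every stem of $p$ is a check name for a sequence of length $\delta$;
- $\xi_l\in\operatorname{dom}p$ whenever a member of $\operatorname{dom}p$ is attached to some $(\xi_l,\dot f)$.

Flat conditions are dense. To see this, build a descending sequence $\langle p_n:n<\omega\rangle$ and an increasing sequence $\langle\delta_n:n<\omega\rangle$ in $\kappa$. Given $p_n$, extend it to decide all the stems of $p_n$. Choose $\delta_n$ above their lengths and above $|\operatorname{dom}p_n|$. Obtain $p_{n+1}$ by adding the required coordinates $\xi_l$ and lengthening all stems, as names, to length at least $\delta_n$. The coordinatewise limit is flat of height $\sup_n\delta_n$.

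Since $\kappa^{<\kappa}=\kappa$, any family of $\kappa^+$ flat conditions has a *uniform* subfamily of size $\kappa^+$. This means that the heights agree, the domains form a $\Delta$-system, and the stems agree on the root. Two members of a uniform family are compatible, by taking maxima of promises.

So $\mathbb P$ has the $\kappa^+$-chain condition and preserves cofinalities. Every member of $\Pi$ in the extension has a $\mathbb P_{\xi_i}$-name for some $i<\kappa^+$.

### 5.2. The ultraproducts

Let $D$ be an ultrafilter on $\kappa$ in the extension. If $D$ contains a bounded set, then $\operatorname{cf}(\Pi/D)<\kappa$. Suppose it does not.

If some $Z_{l,\dot f}$ belongs to $D$, then for $i\ge l$ let $g_i$ be the generic function added for this set in round $i$. If no such set belongs to $D$, let $g_i=h_{\xi_i}$.

In both cases $g_i$ is added during round $i$, and modulo $D$ it strictly dominates every function present before that round. So the $g_i$ are increasing and cofinal modulo $D$. Hence $\max\operatorname{pcf}(A)=\kappa^+$.

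### 5.3. The spectrum

We claim that no member of $\Pi$ bounds $h_\xi$ for $\kappa^+$ many $\xi<\Lambda$. It follows that $\langle h_\xi:\xi<\lambda\rangle$ is a witness for each regular $\lambda\in(\kappa,\Lambda]$.

Suppose the claim fails. Then there is a name $\dot g$ for a member of $\Pi$ and, for $\kappa^+$ many $\xi<\Lambda$, a flat condition $p_\xi$ with
$$\xi\in\operatorname{dom}p_\xi\qquad\text{and}\qquad p_\xi\Vdash\dot h_\xi\le\dot g.$$
We may assume that these conditions are uniform, with height $\delta$ and root $R$, and that $\xi\notin R$ for each of them. Note that $|R|<a_\delta$. Also, $R$ contains $\xi_l$ whenever it contains a coordinate attached to $(\xi_l,\dot f)$.

Select distinct indices $\xi(\gamma)$ for $\gamma<a_\delta$. We define a common extension $q$ of all the $p_{\xi(\gamma)}$ by recursion on the coordinates $\zeta$ in the union of their domains.

1. Suppose $\zeta\notin R$. Then $\zeta\in\operatorname{dom}p_{\xi(\gamma)}$ for a unique $\gamma$, and we copy $p_{\xi(\gamma)}(\zeta)$. If $\zeta=\xi(\gamma)$, we also append the value $\gamma$ to the stem.

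2. Suppose $\zeta\in R$ is unattached, so that its iterand is $\mathbb H(\emptyset)$. Append to the common stem a $\mathbb P_\zeta$-name for
$$\sup\{\dot f(\delta)+1:\text{some member of }R\text{ is attached to }(\zeta,\dot f)\}.$$
This ordinal is less than $a_\delta$, because $|R|<a_\delta$.

3. Suppose $\zeta\in R$ is attached to $(\xi_l,\dot f)$. Keep the common stem, and take the pointwise supremum of the $a_\delta$ promises. By step 2 at $\xi_l$, the condition $q{\restriction}\zeta$ forces $\delta\notin Z_{l,\dot f}$, so all the promises vanish at $\delta$. For $\eta>\delta$ we have $a_\eta>a_\delta$. So the supremum is a legitimate promise.

The domain of $q$ has size at most $a_\delta<\kappa$. Thus $q$ is a condition below every $p_{\xi(\gamma)}$. It forces
$$\dot g(\delta)\ge\dot h_{\xi(\gamma)}(\delta)=\gamma\qquad\text{for all }\gamma<a_\delta,$$
which contradicts $\dot g\in\Pi$. This proves Theorem C. ∎

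**Gilton's questions.** Apply Theorem C over a model of GCH, with $\Lambda=\kappa^{+\omega+2}$. Then $\kappa^{++}$ belongs to $\operatorname{spec}(A)$ but not to $\operatorname{pcf}(A)\cup\lim(\operatorname{pcf}(A))$. This answers Questions 6.1 and 6.5.

The *strong part* $\operatorname{spec}^*(A)$ consists of the regular $\lambda$ for which some family of $\lambda$ functions in $\prod A$ has every subfamily of size $\lambda$ unbounded at cofinally many coordinates. Since $\kappa$ is a strong limit, $\kappa^{++}\in\operatorname{spec}^*(A)$ by [G, Lemma 5.3]. So $\operatorname{spec}^*(A)\not\subseteq\operatorname{pcf}(A)$, which answers Question 6.3.

Finally, let $B=\{\kappa^{+n}:1\le n<\omega\}$. By the chain condition, the ground-model product $\prod B$ is still cofinal, and it has size $\kappa^{+\omega+1}$. So among any $\Lambda$ members of $\prod(A\cup B)$, there are $\Lambda$ with a common bound on $B$. Thus $\Lambda$ lies in $\operatorname{spec}(A\cup B)$ and above $\sup(A\cup B)$, but not in $\operatorname{spec}^*(A\cup B)$. This answers Question 6.4.

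## 6. Proof of Theorem D

Both parts use the following reduction.

$(\dagger)$ *If $\lambda\in\operatorname{spec}(A)\setminus A$, then $\lambda\in\operatorname{spec}(A\cap\mu)$ for some accumulation point $\mu\le\lambda$ of $A$.*

Indeed, (S2) and (S3) give $\lambda\in\operatorname{spec}(A\cap\lambda)$, so $A\cap\lambda$ is infinite. Let $\mu$ be its largest accumulation point. Then $A\cap[\mu,\lambda)$ is finite, and (S3) applies.

**Proof of (1).** Suppose $L$ has no inaccessible cardinal. Then $V$ has no weakly inaccessible cardinal, and $0^\#$ does not exist. By Jensen's covering theorem [DJ], every uncountable set of ordinals is contained in a constructible set of the same size. Hence, for cardinals $\aleph_1\le\tau<\mu$, the order $([\mu]^{\le\tau},\subseteq)$ has cofinality at most $\mu^+$.

We show by induction on limit cardinals $\mu$ that $\operatorname{cf}(\prod A)\le\mu^+$ for all $A\subseteq\mu$. We may assume that $\mu$ is uncountable, and therefore singular.

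For $\gamma<\mu$, the induction hypothesis gives a cofinal family $\mathcal F_\gamma\subseteq\prod(A\cap\gamma)$ of size less than $\mu$. Extend these functions by zeros, and let $\mathcal F$ be the union of the families. So $|\mathcal F|\le\mu$.

Put $\tau=\operatorname{cf}\mu+\aleph_1$. Every $f\in\prod A$ lies below the supremum of at most $\tau$ members of $\mathcal F$. So on $A\setminus\tau^+$ it lies below the supremum of one of $\mu^+$ fixed subfamilies of size at most $\tau$, and these suprema belong to $\prod(A\setminus\tau^+)$. On $A\cap\tau^+$ it lies below a member of $\mathcal F_{\tau^+}$. This completes the induction.

Now let $A$ be arbitrary, let $\lambda\in\operatorname{spec}(A)\setminus A$, and take $\mu$ from $(\dagger)$. Since $\mu$ is singular, (S2) gives $\lambda=\mu^+$. Any ultrafilter on $A\cap\mu$ containing all final segments gives a regular cofinality between $\mu$ and $\mu^+$. So $\lambda\in\operatorname{pcf}(A)$.

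The other direction of the equiconsistency is Theorem C. ∎

**Proof of (2).** We use three results of Gilton [G, Lemma 3.4, Lemma 4.4, Theorem 4.2]. Let $\kappa$ be inaccessible, and let $B\subseteq\kappa$ be an unbounded nonstationary set of regular cardinals. Then:

- every ultrafilter on $B$ containing all final segments gives cofinality greater than $\kappa$;
- $\kappa\notin\operatorname{pcf}(B)$;
- $\kappa\notin\operatorname{spec}(B)$ if $\kappa$ is weakly compact.

Let $\lambda\in\operatorname{spec}(A)\setminus\operatorname{pcf}(A)$, and take $\mu$ from $(\dagger)$. By GCH, $\lambda\in\{\mu,\mu^+\}$. Also $\mu^+\in\operatorname{pcf}(A)$, using the first result when $\mu$ is regular. So $\lambda=\mu$ is inaccessible. By the third result, it is not weakly compact.

Conversely, let $\kappa$ be an inaccessible accumulation point of $A$ that is not weakly compact. By the second result and (S3), $\kappa\notin\operatorname{pcf}(A)$. Enumerate $A\cap\kappa$ as $\langle a_\eta:\eta<\kappa\rangle$.

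By Jensen [J, §6], there is a stationary set $E\subseteq\kappa$ of nonzero limit ordinals that does not reflect and satisfies $\diamondsuit(E)$. Choose $d_\delta\in\prod_{\eta<\delta}a_\eta$, for $\delta\in E$, so that every $g\in\prod_{\eta<\kappa}a_\eta$ extends some $d_\delta$.

We claim that for all $\gamma<\beta<\kappa$ there is $f\in\prod_{\gamma\le\eta<\beta}a_\eta$ such that
$$\text{for every }\delta\in E\cap(\gamma,\beta]\text{ there is }\eta\in[\gamma,\delta)\text{ with }f(\eta)>d_\delta(\eta).$$

We argue by induction on $\beta$. Successor steps are trivial. For limit $\beta$, nonreflection gives a continuous increasing sequence $\langle\beta_i\rangle$ cofinal in $\beta$, with $\beta_0=\gamma$ and with $\beta_i\notin E$ for nonzero limit $i$. Take the union of the functions for the intervals $[\beta_i,\beta_{i+1})$. This handles every $\delta<\beta$. If $\beta\in E$, also raise the value at $\gamma$ above $d_\beta(\gamma)$. This proves the claim.

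Let $f_\beta$ be the function for $[0,\beta)$, extended by zeros. If $g$ extends $d_\delta$, then $f_\beta\not\le g$ for all $\beta\ge\delta$. So the $f_\beta$ form a witness, and $\kappa\in\operatorname{spec}(A)$. ∎

**Remark.** Suppose $V=L$, $\kappa$ is weakly compact, and $A$ is the set of infinite successor cardinals below $\kappa$. The non-Mahlo inaccessibles are stationary in $\kappa$. By Theorem D(2), $\operatorname{spec}(A)\cap\kappa$ is therefore stationary, although $\kappa\notin\operatorname{spec}(A)$. So even the spectrum of a product of regular cardinals need not be closed under stationary limits. Isbell had asserted this closure for all directed sets, and Benhamou and Jakob [BJ] identified the gap in his proof.
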